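\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\p{\partial}
\def\e{\epsilon}
\def\ol{\overline}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Runge approximation on Hermitian manifolds]{Runge approximation on Hermitian manifolds with nonnegative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every holomorphic disc in a complete Hermitian manifold with nonnegative and bounded Chern bisectional curvature is a uniform limit of entire curves. No assumption is made on the torsion or on pseudoconvexity. It follows that such a manifold contains dense entire curves.
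\end{abstract}

\maketitle

\section{introduction}

Let $(M,g)$ be a connected complete Hermitian manifold. If its holomorphic sectional curvature is bounded above by a negative constant, then every holomorphic map $\C\to M$ is constant. When the curvature is nonnegative, one expects on the contrary that such maps, called entire curves, are abundant. For K\"ahler metrics this can be read off from classification theorems. Compact K\"ahler manifolds with nonnegative bisectional curvature were classified by Mok \cite{Mok}, and a recent preprint \cite{OAI1} shows that a complete noncompact one with positive bisectional curvature is biholomorphic to $\C^n$.

Without the K\"ahler condition the class is much larger. It contains the complex homogeneous manifolds \cite{Ust1}, and the Hopf surface shows that there need not be any rational curve \cite{FLWY}. In the compact case Ustinovskiy \cite{Ust2} obtained structural results by means of the Hermitian curvature flow. Forstneri\v c \cite[Section 11]{For23} asked whether every compact or complete Hermitian manifold with semipositive bisectional curvature is an Oka manifold. This means that holomorphic maps to $M$ from neighborhoods of compact convex sets in $\C^m$ can be approximated by maps defined on $\C^m$. Approximation from one-dimensional sources was studied by Alarc\'on and Forstneri\v c \cite{AF}. By the work of An, Du, Guo, Wang and Xie \cite{ADGWX}, the Oka property is equivalent to the existence of a surjective holomorphic map $\C^n\to M$. To our knowledge, however, the curvature condition alone was not known to produce even one entire curve through a given point.

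In this work we settle the case $m=1$ of Forstneri\v c's question for metrics of bounded curvature. Write $\Delta_r=\{|z|<r\}\subset\C$ and $\Delta=\Delta_1$.

\begin{thm}\label{main}
Suppose $(M,g)$ is a connected complete Hermitian manifold whose Chern curvature satisfies
\begin{equation}\label{hyp}
0\le Rm(X,\bar X,Y,\bar Y)\le K|X|^2|Y|^2,\qquad X,Y\in T^{1,0}M,
\end{equation}
for some constant $K$. Let $f$ be a holomorphic map from a neighborhood of $\ol\Delta$ to $M$. Then for any $\e>0$ and $k\in\mathbb N$ there is a holomorphic map $F:\C\to M$ which agrees with $f$ to order $k$ at $0$ and satisfies $d(F,f)<\e$ on $\ol\Delta$.
\end{thm}

In particular, every tangent vector is tangent to an entire curve. As an application we have the following.

\begin{thm}\label{dense}
Under the same assumption, every holomorphic map from a simply connected domain of $\C$ to $M$ is a locally uniform limit of entire curves with dense image.
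\end{thm}

\begin{rem}
The torsion of $g$ may be unbounded. We do not answer Forstneri\v c's question for $m\ge2$, and we do not know whether the upper bound in \eqref{hyp} can be removed.
\end{rem}

Nonnegative curvature gives many infinitesimal deformations of a disc which are bounded on its boundary. The difficulty is that the interior of the disc can then escape to infinity. This really happens in $\C^n\setminus\{0\}$, $n\ge2$, with the metric $|dz|^2/|z|^2$, which satisfies \eqref{hyp}. We show that the interior is controlled by the Dirichlet energy of the Ricci potential, and that this energy is plurisuperharmonic on the space of discs up to a boundary term. A barrier argument in the style of Hopf's lemma then lets the disc move around the obstruction.

The linear theory rests on the factorization of Wiener and Masani \cite{WM} and on a twisted $L^2$ estimate of the kind used by Berndtsson \cite{Ber}. Boundary regularity is obtained by shrinking the domain, as in free boundary problems \cite{AC}. Positivity of $dd^c$ of the pulled-back form was used to control degenerating discs by Ivashkovich \cite{Iva}. For recent constructions of entire and rational curves on compact K\"ahler manifolds, see \cite{OAI2,DGX}.

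The paper is arranged as follows. Section 2 fixes notation. In section 3 we compute the variations of several functionals of discs, and in section 4 we prove a priori estimates. In section 5 we construct the sections along which discs are deformed. In section 6 we enlarge a given disc, and in section 7 we prove Theorems \ref{main} and \ref{dense}.

\section{Chern connection and holomorphic discs}

Let $\nabla$ be the Chern connection and let $Ric=-\sqrt{-1}\p\bar\p\log\det g$ be the first Ricci form. By \eqref{hyp} we have $Rm(X,\bar X,Y,\bar Y)\le Ric(X,\bar X)|Y|^2$. After rescaling $g$ we assume that
\begin{equation}\label{ric}
0\le Ric\le g .
\end{equation}
Let $u$ be a holomorphic disc and $u'=\p_zu$. If $s$ and $\alpha$ are holomorphic sections of $u^*TM$ and of its dual, then
\begin{equation}\label{sub}
(\log|s|^2)_{z\bar z}\ge-Ric(u',\bar u'),\qquad (\log|\alpha|^2)_{z\bar z}\ge0 .
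\end{equation}
We write $\la h\ra_r$ for the mean of $h$ over $\p\Delta_r$, and put $\la h\ra=\la h\ra_1$ and $\|h\|_p=\la|h|^p\ra^{1/p}$. Integrals over plane sets are taken with respect to Lebesgue measure.

We use the following case of \cite[Theorem 1.2]{For07}. \emph{If $u:\ol\Delta\to M$ is continuous, and holomorphic in $\Delta$, then there is a holomorphic map $\Theta$ to $\C^n$, defined near the graph of $u$ in $\C\times M$, such that $(z,x)\mapsto(z,\Theta(z,x))$ is an open embedding.} We call $\Theta$ a chart along $u$.

\begin{defn}
$\D$ is the set of such maps $u$ for which $w(z)=\Theta(z,u(z))$ has $w'$ in the Hardy space $H^2$. A holomorphic section of $u^*TM$ is of class $\D$ if its coordinates in $\Theta$ have derivative in $H^2$. Neither notion depends on the chart.
\end{defn}

The Green function and the Poisson kernel of $\Delta$ are
$$G(z,w)=\frac12\log\Big(1+\frac{(1-|z|^2)(1-|w|^2)}{|z-w|^2}\Big),\qquad P(w,\zeta)=\frac{1-|w|^2}{|\zeta-w|^2}.$$
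For $u\in\D$ let $\mu$ be the measure with density $\frac2\pi Ric(u',\bar u')$, and let $V=G\mu=\int G(\cdot,w)\,d\mu(w)$. The density is in $L^2(\Delta)$, because $H^2\subset L^4(\Delta)$. Hence $V\in W^{2,2}\cap W_0^{1,2}$, $V\ge0$ and $V_{z\bar z}=-Ric(u',\bar u')$. Define
\begin{gather*}
A=\mu(\Delta),\qquad \M=\int(1-|z|)^{-1/2}d\mu,\qquad E=\int_\Delta|V_z|^2=\frac\pi2\iint G\,d\mu\,d\mu,\\
L=A+\big\la\sqrt{1+|u'|^2}\big\ra,\qquad N=\la1+|u'|^2\ra .
\end{gather*}
For $0<\lambda<1$ put $u^\lambda(z)=u(\lambda z)$. Since the Green function increases with the domain, $E(u^\lambda)\le E(u)$.

By \eqref{sub}, the function $q=|u'|^2e^{-V}$ has subharmonic logarithm. Its boundary values are $|u'|^2$. Therefore, for $r<1$,
\begin{equation}\label{q}
\la1+q\ra_r\le N,\qquad \big\la\sqrt{1+q}\big\ra_r\le\big\la\sqrt{1+|u'|^2}\big\ra,\qquad q(z)\le\frac{2N}{1-|z|}.
\end{equation}

\begin{lma}\label{green}
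Let $\nu$ be a finite positive measure on $\Delta$.
\begin{enumerate}
\item[(a)] $\int_0^1\sup_{|z|=r}G\nu(z)\,\frac{dr}{1-r}\le5\nu(\Delta)$.
\item[(b)] For $\delta\le\frac14$, $\big\la\sup_{1-\delta\le r<1}G\nu(r\zeta)\big\ra\le C\delta\,\nu(\Delta)$.
\item[(c)] If $0<\nu(\Delta)\le m\le1$, then
$$e^{G\nu(z)}\le\frac1{\nu(\Delta)}\int\Big(1+\frac{2(1-|z|)}{|z-w|}\Big)^md\nu(w).$$
\end{enumerate}
\end{lma}
\begin{proof}
With $x=1-|z|$ and $y=1-|w|$ we have $G\le\log\frac{x+y}{|x-y|}$. The integral of this bound against $dx/x$ over $(0,\infty)$ is $\pi^2/2$, which gives (a).

For (b), note that
\begin{equation}\label{far}
G(r\zeta,w)\le4(1-r)P(w,\zeta)\qquad\text{if }1-|w|\ge2(1-r).
\end{equation}
This covers the points with $1-|w|\ge2\delta$. For the others, $G(r\zeta,w)\le\log(1+C\delta^2/\vartheta^2)$, where $\vartheta$ is the angle between $\zeta$ and $w$. The integral of this bound in $\vartheta$ is at most $C\delta$.

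Finally $e^{G(z,w)}=|1-\bar wz|/|z-w|\le1+2(1-|z|)/|z-w|$, and (c) follows from Jensen's inequality.
\end{proof}

\section{Variation formulas for holomorphic discs}

Let $u\in\D$ and let $s$ be a section of class $\D$ with coordinates $\hat s$. We consider families $u_\tau$, for small $\tau\in\C$, given in a chart along $u$ by
\begin{equation}\label{family}
w_\tau=w+\tau\hat s+\tau^2p_\tau .
\end{equation}
Here $p_\tau$ is a polynomial in $z$ of bounded degree, with coefficients holomorphic in $\tau$. The functionals $E,L,N$ are $C^2$ in $\tau$. All derivatives in $\tau$ are evaluated at $\tau=0$, and $\nabla s$ means $\nabla_zs$.

Let $\phi(z,\tau)$ be the value at $u_\tau(z)$ of $-\log\det g$, computed in the coordinates $\Theta(z,\cdot)$. Then $\sqrt{-1}\p\bar\p\phi$ is the pull-back of $Ric$, so $\phi$ is plurisubharmonic in $(z,\tau)$.

\begin{lma}\label{varE}
$E_{\tau\bar\tau}\le\pi A\sup_{\p\Delta}|s|^2$.
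\end{lma}
\begin{proof}
We have $V=\hat\phi-\phi$, where $\hat\phi(\cdot,\tau)$ is the harmonic extension of $\phi(\cdot,\tau)|_{\p\Delta}$. All $\tau$-derivatives of $V$ vanish on $\p\Delta$. Integration by parts gives $\int|V_{\tau z}|^2=\int|V_{\tau\bar z}|^2$ and
$$E_{\tau\bar\tau}=2\int V_{\tau\bar\tau}\,\phi_{z\bar z}+2\int|V_{\tau\bar z}|^2 .$$
It also shows that $V_{\tau\bar z}$ is orthogonal in $L^2(\Delta)$ to the antiholomorphic function $\hat\phi_{\tau\bar z}$. Hence $\int|V_{\tau\bar z}|^2\le\int|\phi_{\tau\bar z}|^2$, and
$$E_{\tau\bar\tau}\le2\int\hat\phi_{\tau\bar\tau}\,\phi_{z\bar z}-2\int\big(\phi_{\tau\bar\tau}\phi_{z\bar z}-|\phi_{\tau\bar z}|^2\big).$$
The last integrand is nonnegative. The function $\hat\phi_{\tau\bar\tau}$ is harmonic, with boundary values $Ric(s,\bar s)\le|s|^2$. Since $\int\phi_{z\bar z}=\frac\pi2A$, the lemma follows.
\end{proof}

\begin{lma}\label{varQ}
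Let $\chi\in C_c^\infty(\Delta)$ be real and $Q=\int\chi^2d\mu$. Then
$$|Q_\tau|\le C\sqrt Q\,\Big(\int|\chi_z|^2|s|^2\Big)^{1/2},\qquad |Q_{\tau\bar\tau}|\le\int|(\chi^2)_{z\bar z}|\,|s|^2 .$$
\end{lma}
\begin{proof}
Integrating by parts,
$$Q_\tau=-\frac2\pi\int(\chi^2)_zRic(s,\bar u'),\qquad Q_{\tau\bar\tau}=\frac2\pi\int(\chi^2)_{z\bar z}Ric(s,\bar s).$$
Now use the Cauchy--Schwarz inequality for $Ric$ and \eqref{ric}.
\end{proof}

\begin{lma}\label{varL}
Suppose $u(\p\Delta)$ lies in a compact set $\Omega$ and $|s|\le\beta$ on $\p\Delta$. Then
\begin{gather*}
|L_\tau|\le C_\Omega(\|\nabla s\|_1+\beta L),\qquad |N_\tau|\le C_\Omega(\sqrt N\|\nabla s\|_2+\beta N),\\
\max\{L_{\tau\bar\tau},N_{\tau\bar\tau}\}\le C_\Omega(\|\nabla s\|_2^2+\beta^2N).
\end{gather*}
\end{lma}
\begin{proof}
By Stokes' theorem,
$$A_\tau=2\la\bar z\,Ric(s,\bar u')\ra,\qquad A_{\tau\bar\tau}=2\la\bar z\,\p_{\bar z}Ric(s,\bar s)\ra .$$
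The vector $\nabla_\tau u'$ differs from $\nabla s$ by the torsion evaluated on $s$ and $u'$. So $|\nabla_\tau u'|\le|\nabla s|+C_\Omega\beta|u'|$ on $\p\Delta$. Moreover
$$\big|\p_\tau|u'|^2\big|\le|\nabla_\tau u'|\,|u'|,\qquad \p_\tau\p_{\bar\tau}|u'|^2=|\nabla_\tau u'|^2-Rm(s,\bar s,u',\bar u').$$
The estimates follow from these formulas and the concavity of the square root.
\end{proof}

\section{a priori estimates}

The first estimate says that $E$ keeps the interior of a disc from escaping.

\begin{prop}\label{compact}
Let $u_j\in\D$ have a common center $u_j(0)$, and suppose $E(u_j)$ and $N(u_j)$ are bounded. Then a subsequence converges uniformly on $\ol\Delta$ to some $u\in\D$. The functionals $E,L,N$ are lower semicontinuous along this subsequence.
\end{prop}
\begin{proof}
By \eqref{q}, $\int_\Delta q^{3/2}\le CN^{3/2}$. By Trudinger's inequality, $\int_\Delta e^{pV}$ is bounded in terms of $p$ and $E$. Since $|u'|^2=qe^V$, H\"older's inequality bounds $\int_\Delta|u_j'|^{5/2}$. Morrey's inequality, applied to the functions $d(x,u_j(\cdot))$, shows that the $u_j$ are uniformly H\"older continuous. As $g$ is complete, a subsequence converges uniformly to a map $u$.

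In a chart along $u$ the derivatives $w_j'$ are bounded in $H^2$, so they converge weakly and $u\in\D$. The boundary integrals are lower semicontinuous by convexity. So are $A$ and $E$, by Fatou's lemma.
\end{proof}

Next we compare $u$ with a slightly smaller disc.

\begin{prop}\label{cut}
For $\e\in(0,1)$ and $L_0\ge1$ there is $\delta_0(\e,L_0)>0$ with the following property. If $u\in\D$ and $L(u)\le L_0$, then there is $\lambda$ with $\delta_0/N(u)\le1-\lambda\le\e$ such that
\begin{enumerate}
\item $\log N(u^\lambda)\le\log N(u)+\e$;
\item $\log L(u^\lambda)\le\log L(u)+\e-\mu(\{|z|>\lambda\})/(3L_0)$;
\item $d(u^\lambda,u)\le\e$ on $\p\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\vartheta\in(0,\e)$ be small, and put $\delta=\vartheta/N$ and $\delta_0=\vartheta e^{-5L_0/\e}$. By Lemma \ref{green}(a) there is $\lambda\in[1-\delta,1-\delta_0/N]$ with $V\le\e$ on $\p\Delta_\lambda$. Then \eqref{q} gives
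$$N(u^\lambda)\le e^\e N(u),\qquad L(u^\lambda)\le e^\e L(u)-\mu(\{|z|>\lambda\}).$$
This proves (1) and (2).

By Lemma \ref{green}(b), each $\zeta\in\p\Delta$ is joined by an arc of length at most $CL_0\delta$ to a point $\zeta'$ such that $V(r\zeta')\le1$ for $1-\delta\le r<1$. Join $\zeta$ to $\lambda\zeta$ by this arc, the segment from $\zeta'$ to $\lambda\zeta'$, and the corresponding arc of $\p\Delta_\lambda$. By \eqref{q} and the Cauchy--Schwarz inequality, the image of this path has length at most $C\sqrt{NL_0\delta}=C\sqrt{L_0\vartheta}$. This is at most $\e$ if $\vartheta$ is small in terms of $\e$ and $L_0$.
\end{proof}

\begin{prop}\label{collar}
Suppose $u\in\D$, $L(u)\le L_0$ and $\mu(\{|z|>1-\delta_0/N\})\le1$, where $0<\delta_0<1$. Then $\M\le C(\delta_0,L_0)\sqrt N$.
\end{prop}
\begin{proof}
Put $\delta=\delta_0/N$ and $\delta'=\delta/(8L_0)$. Write $V=V_1+V_2$, where $V_1$ is the potential of the part of $\mu$ in $\{|z|>1-\delta\}$. By \eqref{far}, $V_2\le1$ where $1-|z|\le\delta'$.

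Let $y=1-|z|\le\delta'/2$, and let $D(z,r)$ be the disc of radius $r$ about $z$. Lemma \ref{green}(c) gives $\int_{D(z,y/2)}e^V\le Cy^2$. Since $q$ is subharmonic,
$$\int_{D(z,y/2)}|u'|^2\le Cy^2\sup_{D(z,y/2)}q\le C\int_{D(z,3y/4)}q .$$
Cover an annulus by such discs with bounded overlap. By \eqref{ric} and \eqref{q} we obtain $\mu(\{y\le1-|z|\le2y\})\le CyN$ for $y\le\delta'/4$. Summing over dyadic $y$ gives
$$\M\le CN\sqrt{\delta'}+2L_0/\sqrt{\delta'}\le C(\delta_0,L_0)\sqrt N.\qedhere$$
\end{proof}

\section{Holomorphic sections along a disc}

In this section and the next we fix a map $f$, holomorphic near $\ol\Delta$, and a number $R\ge4$. We also fix a chart $\Theta$ along $f$ such that $\Theta(z,f(z))=0$ and
$$\mathcal K=\{(z,x):|z|\le1,\ |\Theta(z,x)|\le1\}$$
is compact and corresponds to $\ol\Delta\times\ol{\mathbb B}$, where $\mathbb B\subset\C^n$ is the unit ball. Let $k$ be a large integer, let $\rho\in[\frac1{2R},\frac1R]$, and put
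$$r_\ell=\rho e^{-\ell/k},\qquad \Sigma=\{r_{10}\le|z|\le\rho\}.$$
Constants $C$ depend only on $g,f,\Theta,R$. Constants $\beta\ge1$ may also depend on $k$. Neither depends on $\rho$ or on the disc $u$.

\begin{defn}
Let $r\le1/R$. A pair $(u,t)$ with $u\in\D$, $t\in\C$ and $|t|\le R$ is \emph{$r$-admissible} if $(tz,u(z))\in\mathcal K$ for $|z|\le r$, and
$$\xi(z):=\Theta(tz,u(z))=O(z^k).$$
\end{defn}

If $(u,t)$ is $r$-admissible, then so is $(u^\lambda,\lambda t)$, with $\xi$ replaced by $\xi(\lambda\,\cdot)$. Over $\ol\Delta_r$ we define a holomorphic section $\sigma$ of $u^*TM$ by
$$\p_2\Theta\cdot\sigma=-z\,\p_1\Theta,$$
where the partial derivatives are taken at $(tz,u(z))$. Then $|\sigma|\le C$, and $\sigma$ agrees with $\p_tf(tz)$ modulo $z^k$. Our aim is the following.

\begin{prop}\label{section}
If $(u,t)$ is $r_5$-admissible, there is a section $s$ of class $\D$ such that
\begin{enumerate}
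\item $s-\sigma=O(z^k)$ and $\int_\Sigma|s|^2\le C/k$;
\item $|s|\le\beta$ on $\p\Delta$, $\|\nabla s\|_1\le\beta(1+A)$ and $\|\nabla s\|_2\le\beta(1+\M)$.
\end{enumerate}
\end{prop}

In the next two lemmas $u$ is holomorphic near $\ol\Delta$. We recall the factorization theorem \cite{WM}, in the smooth form of \cite[Theorem 8.1.1]{PS}. \emph{For a smooth loop $h$ of positive definite matrices there is a matrix function $S$, holomorphic in $\Delta$ and smooth and invertible on $\ol\Delta$, with $S^*hS=I$ on $\p\Delta$.} Thus $u^*TM$ has a holomorphic frame $S:\C^n\to u^*TM$ which is unitary on $\p\Delta$.

\begin{lma}\label{frame}
For $c\in\C^n$ we have $|c|\le|Sc|\le e^{V/2}|c|$ on $\Delta$. On $\p\Delta$ we have $|\nabla(Sc)|\le m|c|$, where $\|m\|_1=A$ and $\|m\|_2\le2\M$.
\end{lma}
\begin{proof}
Let $H$ be the Gram matrix of $S$. By \eqref{sub} and the maximum principle for the dual frame, $H^{-1}\le I$. Also $\log\det H=V$, since the two sides have the same Laplacian and vanish on $\p\Delta$. Hence $I\le H\le e^VI$.

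On $\p\Delta$ the matrix $-\p_rH$ is therefore nonnegative, with trace
$$m(\zeta):=-\p_rV=\int P(w,\zeta)\,d\mu(w).$$
The connection matrix there is $H^{-1}H_z=\frac12\bar z\,\p_rH$, which gives the pointwise bound. Finally $\|P(w,\cdot)\|_1=1$ and $\|P(w,\cdot)\|_2^2\le2/(1-|w|)$.
\end{proof}

Put $\psi=\log(1+|z/\rho|^{2k})$ and $\omega=|\rho/z|^{2k}e^{-\psi}$. For sections $\gamma$ supported in $\mathcal R=\{r_{10}\le|z|\le\frac34\}$, define
$$\|\gamma\|_*^2=\int\frac{|\gamma|^2\omega}{1+\psi_{z\bar z}} .$$

\begin{lma}\label{dbar}
There is a solution of $\p_{\bar z}v=\gamma$ with $\int_{\Delta_\rho}|v|^2\omega\le C\|\gamma\|_*^2$, such that $p=S^{-1}v$ is $C^1$ up to $\p\Delta$ and satisfies there
$$|p|\le\beta\|\gamma\|_*,\qquad |p'|\le\beta(1+A)\|\gamma\|_* .$$
\end{lma}
\begin{proof}
We may assume $\|\gamma\|_*=1$.

{\bf Step 1: an $L^2$ solution.} Give $u^*TM$ the metric $ge^{-\psi}$. For a smooth section $\alpha$ of the dual bundle, the Bochner formula and \eqref{hyp} give
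$$(|\alpha|^2)_{z\bar z}\ge2\,{\rm Re}\,\p_z(\p_{\bar z}\alpha,\alpha)-|\p_{\bar z}\alpha|^2+\psi_{z\bar z}|\alpha|^2 .$$
Multiply by $1-|z|^2$ and integrate by parts. This yields
$$\int_\Delta\Big(\frac12+(1-|z|^2)\psi_{z\bar z}\Big)|\alpha|^2\le\pi\la|\alpha|^2\ra+3\int_\Delta|\p_{\bar z}\alpha|^2 .$$
Let $\tilde\gamma=(\rho/z)^k\gamma$. By this inequality, $\int\alpha(\tilde\gamma)$ is a bounded linear function of the pair $(\p_{\bar z}\alpha,\alpha|_{\p\Delta})$. The Hahn--Banach theorem gives $\tilde v\in L^2(\Delta)$ and $\tilde v_0\in L^2(\p\Delta)$, of norm at most $C$, with
$$\int\alpha(\tilde\gamma)=-\int(\p_{\bar z}\alpha)(\tilde v)+\pi\la z\,\alpha(\tilde v_0)\ra\qquad\text{for all }\alpha.$$
So $\p_{\bar z}\tilde v=\tilde\gamma$, and $\tilde v_0$ is the boundary value of $\tilde v$ in the Hardy sense.

We now return to the metric $g$. The section $v_1=(z/\rho)^k\tilde v$ solves $\p_{\bar z}v_1=\gamma$ with $\int_\Delta|v_1|^2\omega\le C$. The function $p_1=S^{-1}v_1$ is holomorphic on $\frac34<|z|<1$, and $\|p_1\|_2\le\beta$.

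{\bf Step 2: truncation.} Let $b$ be the outer function with $b(0)>0$ and $|b|=\min\{1,\beta_1/|p_1|\}$ on $\p\Delta$. We have $\la\log^+(|p_1|/\beta_1)\ra\le\beta/\beta_1$. Hence $|1-b|\le\frac14$ on $\ol\Delta_{3/4}$ for a suitable $\beta_1$ of type $\beta$.

Write $bp_1=\sum c_jz^j$. Then $|c_j|\le\beta_1$ for all $j$. For $j<0$ we also have $|c_j|\le\beta(4/5)^{|j|}$, because $|bp_1|\le|v_1|$ is bounded in $L^2$ on $\frac34<|z|<\frac45$.

{\bf Step 3: removal of high frequencies.} Let $\Pi$ be the de la Vall\'ee Poussin mean of $bp_1|_{\p\Delta}$ which keeps the frequencies $|j|\le l$ and removes those with $|j|\ge2l$. Then $|\Pi|\le3\beta_1$, and Bernstein's inequality gives $|\Pi'|\le6l\beta_1$. Let $p_2$ be the part of $bp_1-\Pi$ with positive frequencies. It is holomorphic in $\Delta$, and $bp_1-p_2$ is smooth up to $\p\Delta$. Moreover
$$|p_2|\le4\beta_1(3/4)^l\ \text{ on }\ol\Delta_{3/4},\qquad |bp_1-p_2|\le\beta,\quad|(bp_1-p_2)'|\le\beta l\ \text{ on }\p\Delta .$$

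By Lemma \ref{green}(a), the radii $r\in(\frac12,\frac34)$ with $\max_{|z|=r}V<40A+1$ form an open set of measure at least $\frac18$. Choose a smooth radial function $\chi_2$ which is $0$ on $\Delta_{1/2}$ and $1$ outside $\Delta_{3/4}$, and whose derivative is bounded by $C$ and supported on these radii. Put $v_2=bv_1-\chi_2Sp_2$. Then
$$\p_{\bar z}v_2=\gamma-\gamma',\qquad\gamma'=(1-b)\gamma+(\chi_2)_{\bar z}Sp_2 .$$
The section $\gamma'$ is supported in $\mathcal R$. By Lemma \ref{frame},
$$\|\gamma'\|_*\le\tfrac14+\beta e^{20A}(3/4)^l,$$
which is at most $\frac12$ for some $l\le\beta(1+A)$.

On $\Delta_\rho$ we have $v_2=bv_1$, and near $\p\Delta$ we have $S^{-1}v_2=bp_1-p_2$. So $v_2$ satisfies all the required estimates. Repeat the construction with $\gamma'$ in place of $\gamma$, and sum the resulting geometric series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{section}]
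Suppose first that $u$ is holomorphic near $\ol\Delta$. Take a cutoff function $\chi_1$ which equals $1$ on $\Delta_{r_7}$, is supported in $\Delta_{r_6}$ and has gradient at most $Ck$. Let $\gamma=(\chi_1)_{\bar z}\sigma$. The annulus $\Sigma$ has area at most $C/k$, and on it $\psi_{z\bar z}\ge k^2/C$ and $\frac12\le\omega\le C$. Hence $\|\gamma\|_*^2\le C/k$.

Let $v$ be given by Lemma \ref{dbar}. Then $s=\chi_1\sigma-v$ is holomorphic. The weighted estimate forces $v=O(z^k)$, and (1) follows. On $\p\Delta$, Lemmas \ref{frame} and \ref{dbar} give $|s|\le\beta$ and $|\nabla s|\le\beta(1+A+m)$. Since $A\le\M$, this proves (2).

For general $u$, we have $A(u^\lambda)\le A(u)$ and $\M(u^\lambda)\le\int_{\Delta_\lambda}(\lambda-|z|)^{-1/2}d\mu$. The mean of the last expression over $\lambda\in(1-\delta,1)$ is at most $4\M(u)$. So there is a sequence $\lambda\to1$ with $\M(u^\lambda)\le4\M(u)$. Apply the first case to $(u^\lambda,\lambda t)$, and write the sections in the charts $\Theta_u(\lambda z,\cdot)$, where $\Theta_u$ is a chart along $u$. The connection matrices converge in $L^2(\p\Delta)$, so the derivatives of the coordinates are bounded in $H^2$. A subsequence converges uniformly on $\ol\Delta$, with derivatives converging weakly. The estimates pass to the limit.
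\end{proof}

\section{Extension of holomorphic discs}

In this section we prove the following.

\begin{thm}\label{finite}
For all large $k$ there is a holomorphic map $F:\Delta_{R-1}\to M$ such that $F-f=O(z^k)$ at $0$, and such that $(z,F(z))\in\mathcal K$ and $|\Theta(z,F(z))|\le1/k$ for $|z|\le1-2/R$.
\end{thm}

We increase the parameter $t$ in small steps. Each step gains a multiple of $k^{-3/4}$ in $|t|$ and loses only $O(\log k/k)$ in $\rho$.

\begin{prop}\label{step}
There are $c>0$ and $k_0$, depending only on $g,f,\Theta,R$, such that the following holds for $k\ge k_0$ and $h=ck^{-3/4}$. Suppose $(u_0,t_0)$ is $\rho$-admissible, $|t_0|\le R-1$, and $|\xi|\le1/k$ on $\ol\Delta_\rho$. Then there is an $r_5$-admissible pair $(u,t)$ with $|t|\ge|t_0|+h$.
\end{prop}

We first deduce Theorem \ref{finite} from it.

\begin{proof}[Proof of Theorem \ref{finite}]
Start from $u_0\equiv f(0)$, $t_0=0$ and $\rho=1/R$, for which $\xi=0$. By the Schwarz lemma, the pair given by Proposition \ref{step} has $|\xi|\le|z/r_5|^k$. So it satisfies the assumption on $\xi$ with $\rho$ replaced by $r_5k^{-1/k}$. We repeat this until $|t|>R-1$, which takes at most $R/h+1$ steps. In total $\rho$ is multiplied by at least
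$$\exp\big(-(R/h+1)(5+\log k)/k\big),$$
and this tends to $1$ as $k\to\infty$. For large $k$, therefore, $\rho$ stays in the permitted range, and $|t|\rho\ge1-2/R$ at the end. Take $F(z)=u(z/t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
After a rotation we may assume $t_0\ge0$. Put $t_1=t_0+2h$. We take $c\le\frac1{10}$.

Choose $\chi$ with $0\le\chi\le1$ which equals $1$ on $\{r_8\le|z|\le r_2\}$, is supported in $\{r_9\le|z|\le r_1\}$, and has $j$-th derivatives bounded by $Ck^j$ for $j=1,2$. Put
$$Q=\int\chi^2d\mu,\qquad W=(1-|\xi|^2)^{-1}.$$
By completeness there is a smooth proper function $\varrho\ge0$ on $M$ with $|\nabla\varrho|\le2$; see \cite{GW}. For $\Lambda>0$ let
$$D(u)=\Lambda^{-1}\log\la e^{\Lambda\varrho(u)}\ra .$$

Consider the triples $(u,t,\ell)$ such that $4\le\ell\le5$ and $(u,t)$ is $r_\ell$-admissible. On these define
\begin{equation}\label{J}
\begin{split}
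J={}&-\frac{|t-t_1|}{20h}-\Big(Q+k\la W-1\ra_{r_\ell}+\ell-4\Big)\\
&-\Big(a_1D+a_2\log L+a_3\log N\Big),
\end{split}
\end{equation}
$$\mathcal F=\eta E-e^{BJ}.$$
Each term subtracted in \eqref{J} is nonnegative. The positive constants will be fixed in the order
$$c,\ k,\ a_1,\ a_2,\ a_3,\ \Lambda,\ B,\ \eta ,$$
with $a_3\le a_2\le1$ and $a_1\le1$. Those after $k$ may depend on $u_0$.

\medskip
\noindent{\bf Step 1: a minimizer.} Cauchy's estimate for $\xi$ gives $|u_0'|\le C$ on the support of $\chi$, so $Q(u_0)\le C/k$. Also $k(W-1)\le2/k$ for $u_0$. Thus the first bracket in \eqref{J} is at most $\frac1{50}$ at $(u_0,t_0,4)$ when $k$ is large. We require each of
$$a_1\max_{\p\Delta}\varrho(u_0),\qquad a_2\log L(u_0),\qquad a_3\log N(u_0)$$
to be at most $\frac1{100}$. Then $J(u_0,t_0,4)\ge-\frac3{20}$.

If $\eta$ is small in terms of $B$ and $u_0$, every triple with $\mathcal F\le\mathcal F(u_0,t_0,4)$ has $J\ge-\frac15$. On these triples $E$ and $N$ are bounded, and $u(0)=f(0)$. Admissibility is preserved under uniform limits. By Proposition \ref{compact} and Fatou's lemma, $\mathcal F$ attains its minimum at some $(u,t,\ell)$. Write $r=r_\ell$. Since $J\ge-\frac15$, we have
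\begin{equation}\label{bounds}
\begin{gathered}
|t-t_1|\le4h,\qquad Q\le\tfrac15,\qquad\la W-1\ra_r\le\tfrac1k,\qquad\ell<5,\\
D\le1/a_1,\qquad L\le L_0:=e^{1/a_2},\qquad N\le N_0:=e^{1/a_3}.
\end{gathered}
\end{equation}
In particular $|t|<R$.

The function $1-|\xi|^2$ is smooth near $\p\Delta_r$, and its reciprocal is integrable on that circle. So it has no zero there, and $|\xi|<1$ on $\ol\Delta_r$ by the maximum principle.

On $\p\Delta$ the function $\varrho(u)$ is H\"older continuous with exponent $\frac12$ and constant $C\sqrt{N_0}$. We take $\Lambda$ so large, in terms of $N_0$, that $\max_{\p\Delta}\varrho(u)\le D+1$. Then $u(\p\Delta)$ lies in the compact set
$$\Omega=\{\varrho\le1+1/a_1\}.$$

It suffices to show that $|t-t_1|\le h$. Before doing so we extract two estimates from minimality.

\begin{claim}\label{c1}
$\M\le C_2\sqrt N$, where $C_2$ is independent of $a_3,\Lambda,B,\eta$.
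\end{claim}
\begin{proof}[Proof of Claim]
Let $\lambda$ be given by Proposition \ref{cut} for a small $\e$, and compare $(u,t,\ell)$ with $(u^\lambda,\lambda t,\ell)$. Since $E(u^\lambda)\le E(u)$, minimality shows that $J$ does not increase under this change. On the other hand:
\begin{itemize}
\item $\la W\ra_r$ does not increase, because $W$ is subharmonic;
\item $Q$ increases by at most $CkL_0\e$;
\item $D$ increases by at most $2\e$;
\item $|t-t_1|$ increases by at most $R\e$.
\end{itemize}
Together with (1) and (2) of Proposition \ref{cut}, this gives
$$\frac{a_2}{3L_0}\,\mu(\{|z|>\lambda\})\le\Big(CkL_0+\frac R{20h}+4\Big)\e .$$
Fix $\e$ so that this implies $\mu(\{|z|>\lambda\})\le1$, and apply Proposition \ref{collar}.
\end{proof}

\begin{claim}\label{c2}
$\la W^8\ra_r\le C$.
\end{claim}
\begin{proof}[Proof of Claim]
Since $\ell<5$, we may increase $\ell$ while keeping $u$ and $t$ fixed. Minimality gives
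$$\frac2\pi\int_{\Delta_r}W_{z\bar z}=r\,\frac d{dr}\la W\ra_r\le1 .$$
As $|\xi|^2$ is subharmonic,
$$W_{z\bar z}\ge2W^3\big|\p_z|\xi|^2\big|^2=8|\p_z\sqrt W|^2 .$$
So $\sqrt W$ has bounded Dirichlet integral on $\Delta_r$, and $\la W\ra_r\le2$. The claim follows from the trace embedding $W^{1,2}(\Delta_r)\subset L^{16}(\p\Delta_r)$.
\end{proof}

\noindent{\bf Step 2: a variation.} Suppose that $|t-t_1|>h$, and put $\nu=(t_1-t)/|t_1-t|$. Let $s$ be given by Proposition \ref{section}, and fix the constant $\beta$ appearing there. Put $t_\tau=t+\nu\tau$, and let $u_\tau$ be a family \eqref{family} tangent to $\nu s$. Because $s-\sigma=O(z^k)$, we can choose $p_\tau$, of degree less than $k$, so that $u_\tau(z)$ agrees with $f(t_\tau z)$ modulo $z^k$. Since $|\xi|<1$ on $\ol\Delta_r$ and $|t|<R$, the pair $(u_\tau,t_\tau)$ is $r$-admissible for small $\tau$. Moreover
$$\xi_\tau=\nu\,\p_2\Theta\cdot(s-\sigma),\qquad\text{so}\qquad|\xi_\tau|\le C(1+|s|).$$

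We need a bound for $s$ on the circle $\p\Delta_r$. Let $U$ be a disc of radius $r/k$ centered on this circle. Then $\chi=1$ on $U$, so $\mu(U)\le\frac15$. Let $V_U$ be the Green potential of $\mu|_U$ in $U$. By \eqref{sub}, $|s|^2e^{-V_U}$ is subharmonic in $U$. Hence, on the concentric disc of half the radius,
$$|s|^2\le Ck^2e^{V_U}\int_U|s|^2 .$$
Apply Lemma \ref{green}(c), after rescaling, to $2\mu|_U$ with $m=\frac25$. It shows that $e^{2V_U}$ has mean at most $C$ on the arc of $\p\Delta_r$ in the half disc. Cover the circle by such arcs with bounded overlap and use $\int_\Sigma|s|^2\le C/k$. We obtain
\begin{equation}\label{trace}
\la|\xi_\tau|^2\ra_r\le C,\qquad\la|\xi_\tau|^4\ra_r\le Ck .
\end{equation}

\medskip
\noindent{\bf Step 3: the first derivative of $J$.} Let a dot denote the derivative with respect to ${\rm Re}\,\tau$. By Lemma \ref{varQ}, $|\dot Q|\le Ck^{1/2}$. We also have $\la|\xi|^4\ra_r\le\la W-1\ra_r\le1/k$. So Claim \ref{c2} and \eqref{trace} give
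$$k\,|\la\dot W\ra_r|\le2k\,\la W^8\ra_r^{1/4}\la|\xi|^4\ra_r^{1/4}\la|\xi_\tau|^2\ra_r^{1/2}\le Ck^{3/4}.$$
Thus the derivative of the first bracket in \eqref{J} is at most $C_1k^{3/4}$, where $C_1$ depends only on $g,f,\Theta,R$. The first term of \eqref{J} has derivative $k^{3/4}/(20c)$. We fix $c$ with $1/(20c)\ge C_1+4$, and then fix $k$.

Now we choose $a_1,a_2,a_3$ so that each of the three remaining terms has derivative at most $1$.
\begin{itemize}
\item We have $|\dot D|\le C\beta$ for every $\Lambda$. This fixes $a_1$, and hence $\Omega$.
\item By Lemma \ref{varL} and Proposition \ref{section}, $|\dot L|\le6C_\Omega\beta L$. This fixes $a_2$, and hence $L_0$ and $C_2$.
\item By the same results and Claim \ref{c1}, $|\dot N|\le2C_\Omega\beta(2+C_2)N$. This fixes $a_3$, and hence $N_0$ and $\Lambda$.
\end{itemize}
With these choices $\dot J\ge1$, and therefore $|J_\tau|\ge\frac12$.

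\medskip
\noindent{\bf Step 4: the Laplacian of $\mathcal F$.} We claim that $J_{\tau\bar\tau}\ge-C_3$, with $C_3$ independent of $B$ and $\eta$. We check each term of \eqref{J}.
\begin{itemize}
\item For the first term, use $|t-t_1|>h$.
\item For $Q$, use Lemma \ref{varQ}.
\item For $W$, use $W_{\tau\bar\tau}\le3W^3|\xi_\tau|^2$, Claim \ref{c2} and \eqref{trace}.
\item For $D$, use $u(\p\Delta)\subset\Omega$ and $|s|\le\beta$ on $\p\Delta$.
\item For $\log L$ and $\log N$, use Lemma \ref{varL} and $\|\nabla s\|_2\le\beta(1+C_2\sqrt{N_0})$.
\end{itemize}
Take $B=4(C_3+1)$. Since $\tau=0$ is a minimum of $\mathcal F$, Lemma \ref{varE} gives
$$0\le\mathcal F_{\tau\bar\tau}=\eta E_{\tau\bar\tau}-Be^{BJ}\big(B|J_\tau|^2+J_{\tau\bar\tau}\big)\le\eta\pi L_0\beta^2-Be^{-B/5}.$$
This is impossible once $\eta$ is small. Hence $|t-t_1|\le h$, and so $|t|\ge t_0+h$.
\end{proof}

\section{Existence of entire curves}

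\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta>0$ so that $f((1+\delta)\,\cdot)$ is holomorphic near $\ol\Delta$. Apply Theorem \ref{finite} to this map, with $R\ge4$ so large that $(1+\delta)(1-2/R)\ge1$, and with a large order of contact. Undoing the dilation, we get a map $F_1$ which is holomorphic near $\ol\Delta_2$, agrees with $f$ to order $k$ at $0$, and satisfies $d(F_1,f)<\e/2$ on $\ol\Delta$.

Rescale and repeat. We obtain maps $F_j$, holomorphic near $\ol\Delta_{2^j}$ and with the same $k$-jet at $0$, such that
$$d(F_{j+1},F_j)<2^{-j-1}\e\qquad\text{on }\ol\Delta_{2^j}.$$
Since $g$ is complete, the $F_j$ converge locally uniformly to the required entire curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $U\subsetneq\C$ be simply connected, let $f:U\to M$ be holomorphic, and let $\varphi:U\to\Delta$ be a Riemann map. By Theorem \ref{main}, $f\circ\varphi^{-1}$ is a locally uniform limit of entire curves. By Runge's theorem, $\varphi$ is a locally uniform limit of polynomials. Composing, we see that $f$ is a locally uniform limit of entire curves.

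It remains to approximate an entire curve $F$ by curves with dense image. The space of entire curves is completely metrizable, and $M$ has a countable base. By Baire's theorem it is enough to show that, for each nonempty open set $O\subset M$, the open set of entire curves meeting $O$ is dense.

Fix $r>0$ and let $Z=\ol\Delta_r\cup[r,r+1]$. Since $M$ is connected, there is a smooth map near $Z$ which equals $F$ near $\ol\Delta_r$ and sends $r+1$ into $O$. We use Mergelyan's theorem for manifold-valued maps \cite[Theorem 3.8.1]{For17}: \emph{a smooth map which is holomorphic near $\ol\Delta_r$ is a uniform limit on $Z$ of maps holomorphic near $Z$.} The set $Z$ has a basis of simply connected neighborhoods. By the first paragraph, the map is therefore a uniform limit on $Z$ of entire curves. These eventually meet $O$, and they approximate $F$ on $\ol\Delta_r$.
\end{proof}

\end{document}
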